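# A short proof of scattering for dipolar quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Forcella and Hajaiej proved a scattering criterion for the dipolar Gross–Pitaevskii equation by concentration-compactness and rigidity. We derive it directly from one virial identity, the pseudoconformal law cut off outside a wide cone. The proof needs neither symmetry nor finite variance. It also removes their restriction on the coupling constants.

## 1. Introduction

For $\lambda_1,\lambda_2\in\mathbb R$, consider
$$
i\partial_tu+\tfrac12\Delta u=F(u):=(A|u|^2)\,u,\qquad u(0)=u_0\in H^1(\mathbb R^3),\tag{1}
$$
where
$$
A\rho=\lambda_1\rho+\lambda_2K*\rho,\qquad K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5}.
$$
Write $L(t)=e^{it\Delta/2}$ and
$$
M(f)=\|f\|_2^2,\quad H(f)=\|\nabla f\|_2^2,\quad N(f)=\int|f|^2A|f|^2,\quad E=\tfrac12(H+N),\quad G=H+\tfrac32N .
$$
Let $C_*\ge0$ be the least constant such that
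$$
-N(f)\le C_*H(f)^{3/2}M(f)^{1/2}\qquad(f\in H^1),\tag{2}
$$
and put $\Lambda=\frac8{27}C_*^{-2}\in(0,\infty]$.

A *ground state* is a nonzero solution of $-\frac12\Delta\phi+\phi+F(\phi)=0$ that gives equality in (2). The Pohozaev identity $H(\phi)=-\frac32N(\phi)$ [AS, Lemma 2.2] shows that every ground state satisfies
$$
-N(\phi)M(\phi)=\Lambda .
$$

**Theorem 1.** *Let $\lambda_1,\lambda_2\in\mathbb R$, and let $u$ be an $H^1$ solution of (1) with maximal forward interval $[0,T^*)$. If*
$$
\sup_{0\le t<T^*}-N(u(t))M(u(t))<\Lambda,\tag{3}
$$
*then $T^*=\infty$ and $u$ scatters: $\|u(t)-L(t)u_+\|_{H^1}\to0$ as $t\to\infty$ for some $u_+\in H^1$.*

### Previous results

Theorem 1 is the main theorem of Dinh, Forcella and Hajaiej [DFH, Theorem 1.4]. They assume in addition that
$$
\lambda_1<-\tfrac{8\pi}3\lambda_2\ \text{ if }\lambda_2>0,\qquad \lambda_1<\tfrac{4\pi}3\lambda_2\ \text{ if }\lambda_2<0.\tag{4}
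$$
This makes $N$ negative, which their argument needs [DFH, Remark 3.2]. Their proof uses a profile decomposition, nonlinear profiles, stability theory and a Pythagorean expansion along the flow to construct a minimal non-scattering solution. They exclude that solution by the compactness and rigidity arguments of Bellazzini and Forcella [BF1], who had proved scattering below the mass–energy threshold. The survey [BF2] follows the same route. I know of no earlier proof for $\lambda_2\ne0$ that avoids concentration-compactness.

For $\lambda_2=0$ the criterion is due to Duyckaerts and Roudenko [DR], and the case below the threshold to Duyckaerts, Holmer and Roudenko [DHR]. The simplest earlier nonradial proof of that case known to me is by Dodson and Murphy [DM]. It uses an interaction Morawetz estimate, Galilean boosts depending on position and scale, and an average over scales.

### What is new

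The proof below uses no compactness argument, interaction functional or Galilean boost, and it does not need (4).

The starting point is that, for data of finite variance, $v=e^{-i|x|^2/2t}u$ obeys the pseudoconformal law [GV]
$$
\tfrac{d}{dt}E(v)=-\tfrac1t\,G(v).
$$
Hypothesis (3) involves only $|u|=|v|$, so it makes $G(v)$ coercive. For general $H^1$ data, we continue the weight $|x|^2/2t$ convexly, with linear growth, outside a cone $|x|\le Rt$. In that region the kinetic term has a good sign, and the nonlinear term is small because little mass travels faster than $R$.

The ingredients have precedents. Convex weights homogeneous in $(t,x)$ were used by Graf [G] for linear problems and by Nakanishi [N] for defocusing ones. Applying the sharp Gagliardo–Nirenberg inequality after a quadratic change of phase is an idea of Banica [B], also used in [DR]. The exterior mass bound appears in [DWZ]. Lemma 3 adapts the Maxwell stress tensor; see [RS] for its use in commutator estimates. Lemma 5 is a version of the scattering criteria in [T, DM]. The contribution here is to combine them into a proof for the nonradial focusing problem.

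The proof gives no bound on the scattering norm that is uniform in the data. Such a bound appears in the auxiliary Proposition 3.1 of [DFH], but is not part of their theorem.

Sections 2 and 3 contain the whole proof. Section 4 recovers the other theorems of [DFH], also without (4).

## 2. Standard facts

**The operator $A$.** By [CMS, Lemma 2.3], $\widehat K(\xi)=4\pi(\xi_3^2/|\xi|^2-\frac13)$. Thus
$$
A=\alpha+\beta\,\partial_3^2\Delta^{-1},\qquad \alpha=\lambda_1-\tfrac{4\pi}3\lambda_2,\quad\beta=4\pi\lambda_2,
$$
and $A$ is bounded on $L^p$ for $1<p<\infty$. Hölder's inequality gives
$$
\|F(f)\|_1\le C\|f\|_4^2\|f\|_2,\qquad \|F(f)\|_{4/3}\le C\|f\|_4^3,\qquad\|\nabla F(f)\|_{4/3}\le C\|f\|_4^2\|\nabla f\|_4.\tag{5}
$$

**Linear estimates.** We use the dispersive bounds $\|L(t)\|_{L^1\to L^\infty}\le C|t|^{-3/2}$ and $\|L(t)\|_{L^{4/3}\to L^4}\le C|t|^{-3/4}$, and the Strichartz estimates for the pairs $(\infty,2)$ and $(8/3,4)$ [C].

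**Local theory** [CMS, C]. Equation (1) has a unique maximal solution $u\in C_tH^1\cap L^{8/3}_{t,\mathrm{loc}}W^{1,4}$, which conserves $M$ and $E$. It exists and obeys $\|u(t)\|_{H^1}\le C\|u_0\|_{H^1}$ for a time depending only on an upper bound for $\|u_0\|_{H^1}$. In particular, a solution bounded in $H^1$ is global.

**The virial identity.** Let $\rho=|u|^2$ and $J=\operatorname{Im}(\bar u\nabla u)$. With repeated indices summed,
$$
\partial_t\rho+\operatorname{div}J=0,\qquad
\partial_tJ_k+\partial_j\operatorname{Re}(\partial_j\bar u\,\partial_ku)=\tfrac14\partial_k\Delta\rho-\rho\,\partial_kA\rho .
$$
Let $a(t,x)$ be real and smooth, with bounded derivatives of all positive orders. Then $\Phi=\int(a_t\rho+\nabla a\cdot J)\,dx$ satisfies
$$
\Phi'=\int\Big(a_{tt}\rho+2\nabla a_t\cdot J+a_{jk}\,\partial_j\bar u\,\partial_ku-\tfrac14\rho\,\Delta^2a+(A\rho)\operatorname{div}(\rho\nabla a)\Big)dx.\tag{6}
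$$
To justify (6) in $H^1$, mollify (1) in $x$. The source $F$ enters only through
$$
\int 2a_t\operatorname{Im}(\bar uF)+\operatorname{Re}\big(\bar F\,(2\nabla a\cdot\nabla u+u\Delta a)\big),
$$
and all terms pass to the limit because $u\in C_tH^1$ and $F(u)\in C_tL^2$.

## 3. Proof of Theorem 1

### Two fixed-time estimates

**Lemma 2.** *If $0<\theta<1$ and $-N(f)M(f)\le\theta^3\Lambda$, then $G(f)\ge(1-\theta)H(f)$.*

*Proof.* This is clear if $N(f)\ge0$. Otherwise, squaring (2) and multiplying by $-N$ gives
$$
(-N)^3\le C_*^2H^3(-NM)\le\big(\tfrac23\theta H\big)^3.\qquad\square
$$

**Lemma 3.** *Let $b$ be a smooth real vector field with $b$ and $\nabla b$ bounded, and suppose that $b(x)=x$ for $|x|\le r$. If $f\in H^1$ and $\rho=|f|^2$, then*
$$
\Big|\int(A\rho)\operatorname{div}(\rho b)-\tfrac32N(f)\Big|\le C\|\nabla b\|_\infty\|\rho\|_2\,\|\rho\|_{L^2(|x|>r)} .
$$

*Proof.* The map $f\mapsto|f|^2$ is continuous from $H^1$ to $L^3\cap W^{1,3/2}$, so we may assume $f\in C_c^\infty$.

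For real $\sigma\in L^2$, put $B=\nabla\partial_3\Delta^{-1}\sigma$. The Fourier transform shows that
$$
A\sigma=\alpha\sigma+\beta B_3,\quad \partial_jB_k=\partial_kB_j,\quad\operatorname{div}B=\partial_3\sigma,\quad\int|B|^2=\int\sigma B_3\le\|\sigma\|_2^2 .
$$
Define
$$
S_{jk}=\tfrac12\big(\alpha\sigma^2+\beta|B|^2\big)\delta_{jk}+\beta(\delta_{j3}\sigma-B_j)B_k,\qquad
q(\sigma)=\int(\partial_jb_k-\delta_{jk})S_{jk}.
$$
Since $\|\nabla b\|_\infty\ge1$, the quadratic form $q$ is bounded on $L^2$ with norm at most $C\|\nabla b\|_\infty$.

If $\sigma\in C_c^\infty$, then $S$ is smooth and $O(|x|^{-6})$, and the identities for $B$ give
$$
\partial_jS_{jk}=\sigma\,\partial_kA\sigma,\qquad\int S_{jj}=\tfrac32\int\sigma A\sigma .
$$
Integration by parts therefore gives two expressions for $q$:
$$
q(\sigma)=\int(A\sigma)\operatorname{div}(\sigma b)-\tfrac32\int\sigma A\sigma=-\int\sigma\,(b-x)\cdot\nabla A\sigma .
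$$
By the first, the quantity to be estimated is $|q(\rho)|$. By the second, $q$ vanishes on $C_c^\infty(\{|x|<r\})$, and hence on $L^2(\{|x|<r\})$. Thus
$$
|q(\rho)|=|q(\rho)-q(\mathbf 1_{|x|<r}\,\rho)|\le C\|\nabla b\|_\infty\|\rho\|_2\|\rho\|_{L^2(|x|>r)}.\qquad\square
$$

### The estimate in a cone

We may assume $u\neq0$. By (3), $H(u(t))=2E(u_0)-N(u(t))$ is bounded. So $T^*=\infty$ and $u$ is bounded in $H^1$. From now on, constants $c,C>0$ may depend on $u,\lambda_1,\lambda_2$, but on no other parameter.

Fix a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi_r(x)=\chi(2|x|/r)$. For fixed $r$,
$$
\frac d{dt}\int(1-\chi_r^2)\rho=-\int\nabla(\chi_r^2)\cdot J\le\frac Cr .
$$
Integrate in time and interpolate with $\|\rho\|_3\le C$. This gives, for all $t,r>0$,
$$
D(t,r):=\|(1-\chi_r^2)\rho(t)\|_2\le C\Big(\int_{|x|>r/2}|u_0|^2+\frac tr\Big)^{1/4}.\tag{7}
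$$

**Lemma 4.** *Assume (3). For every small $\varepsilon>0$ there is a bounded function $\Phi\in C^1([1,\infty))$ such that*
$$
t\,\Phi'(t)\ge c\|u(t)\|_4^8-C\varepsilon\qquad\text{for all large }t.\tag{8}
$$
*Consequently,*
$$
\liminf_{s\to\infty}\int_s^{s+\ell}\|u(t)\|_4^8\,dt=0\qquad\text{for every }\ell>0.\tag{9}
$$

*Proof.* Put $R=\varepsilon^{-4}$ and $r=Rt$. By (7),
$$
D(t,r)+r^{-2}\le C\varepsilon\qquad\text{for all large }t.\tag{10}
$$

*The weight.* The function
$$
g(y)=\int_0^{|y|}(|y|-s)\chi(s)\,ds
$$
is smooth and convex on $\mathbb R^3$. It equals $|y|^2/2$ for $|y|\le1$ and has the form $c_1|y|-c_2$ for $|y|\ge2$. With $y=x/(Rt)$, set
$$
a(t,x)=R^2t\,g(y),\qquad \Phi(t)=\int(a_t\rho+\nabla a\cdot J)\,dx .
$$
Both $\nabla a=R\nabla g(y)$ and $a_t=R^2\big(g(y)-y\cdot\nabla g(y)\big)$ are bounded, so $\Phi$ is bounded. Moreover,
$$
t\,a_{jk}=g_{jk}(y),\qquad t\,\partial_ka_t=-g_{jk}(y)\frac{x_j}t,\qquad t\,a_{tt}=g_{jk}(y)\frac{x_jx_k}{t^2}.
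$$
Hence the first three terms of (6) combine into a quadratic form in $\nabla u-i\frac xtu$. With $v=e^{-i|x|^2/2t}u$ and $b=r\nabla g(x/r)$, the identity becomes
$$
t\,\Phi'=\int g_{jk}(y)\,\partial_j\bar v\,\partial_kv-\frac1{4r^2}\int(\Delta^2g)(y)\,\rho+\int(A\rho)\operatorname{div}(\rho b).\tag{11}
$$

*The lower bound.* Let $w=\chi_rv\in H^1$. By convexity of $g$, the first term of (11) is at least
$$
\int\chi_r^2|\nabla v|^2=H(w)+\int\rho\,\chi_r\Delta\chi_r\ge H(w)-Cr^{-2}.
$$
The second term is $O(r^{-2})$. Since $\|\nabla b\|_\infty\le C$, Lemma 3 shows that the third is $\frac32N(u)+O(D(t,r))$. Also $\||u|^2-|w|^2\|_2=D(t,r)$, so (10) gives
$$
N(w)=N(u)+O(\varepsilon),\qquad\|w\|_4^8=\|u\|_4^8+O(\varepsilon).\tag{12}
$$
Altogether, $t\,\Phi'\ge G(w)-C\varepsilon$ for large $t$.

Fix $\theta\in(0,1)$ such that the supremum in (3) is less than $\theta^3\Lambda$. By (12) and $M(w)\le M(u)$, we have $-N(w)M(w)\le\theta^3\Lambda$ when $\varepsilon$ is small. Lemma 2 and the usual Gagliardo–Nirenberg inequality then give
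$$
G(w)\ge(1-\theta)H(w)\ge c\|w\|_4^{8/3}\ge c\|w\|_4^8,
$$
where we used $\|w\|_2+\|w\|_4\le C$. Together with (12), this proves (8).

*The consequence.* Suppose that (9) fails. Then for some $\ell,\gamma>0$ the integral in (9) is at least $\gamma$ for all large $s$. With the constants of (8), choose $\varepsilon$ so that $C\varepsilon\ell\le c\gamma/4$. For all large integers $k$,
$$
\Phi((k+1)\ell)-\Phi(k\ell)\ge\frac{c\gamma}{(k+1)\ell}-\frac{C\varepsilon}k\ge\frac{c\gamma}{4k\ell}.
$$
Summing over $k$ contradicts the boundedness of $\Phi$. $\square$

### Scattering

**Lemma 5.** *A solution on $[0,\infty)$ that is bounded in $H^1$ and satisfies (9) scatters.*

*Proof.* Put $m(t)=\|u(t)\|_4$. For $t>s\ge0$, let
$$
W=\int_0^sL(t-\tau)F(u(\tau))\,d\tau=i\big(L(t-s)u(s)-L(t)u_0\big).
$$
The first expression, (5) and the dispersive bound give $\|W\|_\infty\le C(t-s)^{-1/2}$. The second gives $\|W\|_2\le C$. Hence $\|W\|_4\le C(t-s)^{-1/4}$, and Duhamel's formula yields
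$$
m(t)\le\|L(t)u_0\|_4+C(t-s)^{-1/4}+C\int_s^t(t-\tau)^{-3/4}m(\tau)^3\,d\tau.\tag{13}
$$
The function $\|L(t)u_0\|_4$ lies in $L^{8/3}_t\cap L^\infty_t\subset L^8_t$, by the Strichartz and Sobolev inequalities. Convolution with $|t|^{-3/4}$ maps $L^{8/3}(\mathbb R)$ to $L^8(\mathbb R)$, by the Hardy–Littlewood–Sobolev inequality.

Let $X(t)=\|m\|_{L^8(s,t)}$. Using (13) at times after $s+\ell$, we get, for all $t\ge s$,
$$
X(t)\le\eta+CX(t)^3,\qquad
\eta:=\|m\|_{L^8(s,s+\ell)}+\|L(\cdot)u_0\|_{L^8(s,\infty;L^4)}+C\ell^{-1/8}.
$$
By (9), we can make $\eta$ as small as we like by choosing first $\ell$ and then $s$. Since $X$ is continuous and $X(s)=0$, it follows that $X(t)\le2\eta$ for all $t\ge s$.

By the Strichartz estimates and (5), the finite quantity $Y(t)=\|u\|_{L^{8/3}(s,t;W^{1,4})}$ satisfies $Y\le C+C\eta^2Y$. For small $\eta$ it is therefore bounded, and (5) gives $F(u)\in L^{8/5}(s,\infty;W^{1,4/3})$. A last application of the Strichartz estimates gives
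$$
\|L(-t')u(t')-L(-t)u(t)\|_{H^1}\le C\|F(u)\|_{L^{8/5}(t,t';W^{1,4/3})}\to0\qquad(t'>t\to\infty).
$$
So $L(-t)u(t)$ converges in $H^1$. $\square$

Lemmas 4 and 5 prove Theorem 1. $\blacksquare$

## 4. The other theorems of [DFH]

If $\Lambda=\infty$, then $N\ge0$ and Theorem 1 says that every solution scatters. This covers the stable regime of [BF1]. Now let $\Lambda<\infty$ and $u_0\neq0$, and put
$$
\mathsf h=\frac{2HM}{3\Lambda},\qquad\mathsf n=\frac{-NM}\Lambda,\qquad\mathsf e=\frac{4EM}\Lambda=3\mathsf h-2\mathsf n .
$$
All three equal $1$ at a ground state, and (2) reads $\mathsf n\le\mathsf h^{3/2}$. Let $V(t)=\int|x|^2\rho$. If $V(0)<\infty$, then $V'=2\int x\cdot J$ and $V''=2G(u)$ [CMS].

**Corollary 6.** *The solution is global and scatters forward in time in each of these cases:*

1. *$\mathsf e(u_0)<1$ and $\mathsf h(u_0)<1$.*
2. *$V(0)<\infty$, $V'(0)\ge0$, $\mathsf n(u_0)<1$, and $\big(E(u_0)-\frac{V'(0)^2}{8V(0)}\big)M(u_0)\le\Lambda/4$.*

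Case 1 is the theorem of [BF1]. Case 2 contains [DFH, Theorem 1.5], on scattering above the threshold.

*Proof.* When $\mathsf n\ge0$, we have $\mathsf e\ge3\mathsf n^{2/3}-2\mathsf n$, and the right side equals $1$ at $\mathsf n=1$. So along any continuous path in $H^1$,
$$
\sup\mathsf e<1\ \text{ and }\ \mathsf n<1\text{ initially}\quad\Longrightarrow\quad\sup\mathsf n<1.\tag{14}
$$
In case 1 this gives (3) at once.

In case 2, put $z=\sqrt V$, as in [DR], and $w=e^{-iz'|x|^2/(2z)}u$. Then $H(w)=H(u)-(z')^2$, so
$$
E(w)=E(u_0)-\tfrac12(z')^2,\qquad zz''=G(w),\qquad\mathsf n(w)=\mathsf n(u).
$$
By hypothesis, $z'(0)\ge0$ and $\mathsf e(w(0))\le1$. Let $[0,t_*)$ be the maximal interval on which $\mathsf n(u)<1$. There $z''>0$ by Lemma 2, so $\mathsf e(w)$ is strictly decreasing. Applying (14) to $w$ on $[t_1,t_*)$, for any $t_1\in(0,t_*)$, gives $\sup_{[0,t_*)}\mathsf n(u)<1$. Hence $t_*=T^*$ and (3) holds. $\square$

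The last two results are Theorems 1.6 and 1.8 of [DFH]. Their proofs follow the strategies of [DWZ] and [DFH], with Lemma 3 and Theorem 1 as inputs. We say that $u$ *grows up* if $T^*=\infty$ and $u$ is unbounded in $H^1$.

**Proposition 7.** *If $G(u(t))\le-\delta<0$ on $[0,T^*)$, then $T^*<\infty$ or $u$ grows up. If also $V(0)<\infty$, then $T^*<\infty$.*

*Proof.* The last claim follows from $V''\le-2\delta$. For the first, suppose that $u$ is global and bounded in $H^1$, so that (7) holds. Let
$$
a(x)=\int_0^{|x|}s\chi(s/r)\,ds,\qquad Z(t)=\int a\rho\ge0.
$$
Then $\nabla^2a\le I$, and $\nabla a=x$ for $|x|\le r$. By (6), Lemma 3 and (7), there is $\kappa>0$ such that, for all large $r$,
$$
Z''\le G(u)+Cr^{-2}+CD(t,r)\le-\delta/2\qquad(0\le t\le\kappa r).
$$
Dominated convergence gives $Z(0)=o(r^2)$ and $Z'(0)=o(r)$. So $Z(\kappa r)\le o(r^2)-\delta\kappa^2r^2/4<0$ for large $r$, a contradiction. $\square$

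**Proposition 8.** *Let $\mathsf e(u_0)=1$. Then the sign of $\mathsf h(u(t))-1$ is constant. Let (S) be the statement that, for some $t_k\to\infty$, translates of $u(t_k)$ converge in $H^1$ to $\mu\phi(\mu\,\cdot)$, with $\mu>0$ and $\phi$ a ground state.*

1. *If $\mathsf h(u_0)=1$, then $u=e^{i\mu^2t}\mu\phi(\mu x)$ for some such $\mu$ and $\phi$.*
2. *If $\mathsf h(u_0)<1$, then $u$ is global, and it scatters or satisfies (S).*
3. *If $\mathsf h(u_0)>1$, then $T^*<\infty$, or $u$ grows up, or (S) holds. Grow-up is impossible if $V(0)<\infty$.*

*Proof.* If $\mathsf e(f)=\mathsf h(f)=1$, then $\mathsf n(f)=1$, so $f$ optimizes (2). Its Euler–Lagrange equation is
$$
-\tfrac12\Delta f+\mu^2f+F(f)=0,\qquad\mu^2=\frac{H(f)}{6M(f)}.
$$
Thus $f=\mu\phi(\mu\,\cdot)$ for a ground state $\phi$, and $e^{i\mu^2t}f$ solves (1). Uniqueness gives case 1 and the constancy of the sign. In particular, $u$ is global in case 2.

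Now let $T^*=\infty$ and $\mathsf h(u_0)\ne1$. Along the flow,
$$
\mathsf n-1=\tfrac32(\mathsf h-1),\qquad GM=\tfrac34\Lambda(1-\mathsf h).
$$
If $\mathsf h(u(t))$ stays away from $1$, then Theorem 1 or Proposition 7 applies.

Otherwise $\mathsf h(u(t_k))\to1$ and $\mathsf n(u(t_k))\to1$ for some $t_k\to\infty$. A bounded sequence in $H^1$ that does not tend to $0$ in $L^4$ has a subsequence of translates with a nonzero weak limit [L, Lemma I.1]. So we may assume that translates $f_k$ of $u(t_k)$ converge weakly to some $f\ne0$.

Put $\psi_k=f_k-f$. By Rellich's theorem, $\bar f\psi_k\to0$ and $|\psi_k|^2\rightharpoonup0$ in $L^2$. Hence $N(f_k)=N(f)+N(\psi_k)+o(1)$, and $H$ and $M$ split in the same way. Let $p_1=\lim H(f)/H(f_k)$ and $p_2=M(f)/M(u_0)$, both in $(0,1]$. Applying (2) to $f$ and $\psi_k$ gives
$$
1\le p_1^{3/2}p_2^{1/2}+(1-p_1)^{3/2}(1-p_2)^{1/2}.
$$
This forces $p_1=p_2=1$. So $f_k\to f$ in $H^1$, and (S) holds.

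Finally, suppose in case 3 that $V(0)<\infty$ and $T^*=\infty$. Then $V$ is positive and concave, so $V'\ge0$ and $\int_0^\infty(\mathsf h(u)-1)\,dt<\infty$. Hence, for any fixed $\tau>0$ and all large $t$, the interval $[t-\tau,t]$ contains a time at which $\mathsf h(u)\le2$. For small $\tau$, the local theory then bounds $\|u(t)\|_{H^1}$ uniformly. $\square$

## References

[AS] P. Antonelli, C. Sparber, *Existence of solitary waves in dipolar quantum gases*, Physica D 240 (2011).

[B] V. Banica, *Remarks on the blow-up for the Schrödinger equation with critical mass on a plane domain*, Ann. Sc. Norm. Super. Pisa (5) 3 (2004).

[BF1] J. Bellazzini, L. Forcella, *Asymptotic dynamic for dipolar quantum gases below the ground state energy threshold*, J. Funct. Anal. 277 (2019).

[BF2] J. Bellazzini, L. Forcella, *Dynamics of solutions to the Gross–Pitaevskii equation describing dipolar Bose–Einstein condensates*, arXiv:2110.04566.

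[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CMS] R. Carles, P. Markowich, C. Sparber, *On the Gross–Pitaevskii equation for trapped dipolar quantum gases*, Nonlinearity 21 (2008).

[DFH] V. D. Dinh, L. Forcella, H. Hajaiej, *Mass-energy threshold dynamics for dipolar quantum gases*, arXiv:2009.05933.

[DHR] T. Duyckaerts, J. Holmer, S. Roudenko, *Scattering for the non-radial 3D cubic nonlinear Schrödinger equation*, Math. Res. Lett. 15 (2008).

[DM] B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the non-radial focusing NLS*, Math. Res. Lett. 25 (2018).

[DR] T. Duyckaerts, S. Roudenko, *Going beyond the threshold: scattering and blow-up in the focusing NLS equation*, Comm. Math. Phys. 334 (2015).

[DWZ] D. Du, Y. Wu, K. Zhang, *On blow-up criterion for the nonlinear Schrödinger equation*, Discrete Contin. Dyn. Syst. 36 (2016).

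[G] G. M. Graf, *Asymptotic completeness for N-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990).

[GV] J. Ginibre, G. Velo, *On a class of nonlinear Schrödinger equations. II. Scattering theory, general case*, J. Funct. Anal. 32 (1979).

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).

[N] K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999).

[RS] M. Rosenzweig, S. Serfaty, *Sharp commutator estimates of all order for Coulomb and Riesz modulated energies*, arXiv:2407.15650.

[T] T. Tao, *On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation*, Dyn. Partial Differ. Equ. 1 (2004).
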